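\documentclass[11pt]{article}
\usepackage[a4paper,margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Conj}[Thm]{Conjecture}
\newtheorem{Ques}[Thm]{Question}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Rem}[Thm]{Remark}

\newcommand{\mbC}{\mathbb{C}}
\newcommand{\mbG}{\mathbb{G}}
\newcommand{\mbP}{\mathbb{P}}
\newcommand{\mbZ}{\mathbb{Z}}
\newcommand{\mcB}{\mathcal{B}}
\newcommand{\mcD}{\mathcal{D}}
\newcommand{\mcO}{\mathcal{O}}
\newcommand{\mcS}{\mathcal{S}}
\newcommand{\mcT}{\mathcal{T}}
\newcommand{\mcU}{\mathcal{U}}
\newcommand{\mcX}{\mathcal{X}}
\newcommand{\mfm}{\mathfrak{m}}
\newcommand{\msp}{\mathsf{p}}
\newcommand{\msq}{\mathsf{q}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ratmap}{\dashrightarrow}
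\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Br}{\operatorname{Br}}
\newcommand{\CH}{\operatorname{CH}}

\title{Complete families of stably rational conic bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We construct, in every dimension $n \ge 4$, a non-rational standard conic bundle $X \to S$ with $|2K_S+\Delta| \ne \emptyset$ all of whose deformations are stably rational. This disproves a conjecture of Ahmadinezhad and Okada. Using isogenies of elliptic curves, we show that the conjecture fails even when $2K_S+\Delta$ is big.

\medskip
\noindent\textbf{Keywords.} Stable rationality; conic bundles; deformations; universal torsors

\noindent\textbf{Mathematics Subject Classification.} 14E08
\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A variety is rational if it is birational to a projective space, and stably rational if its product with some projective space is rational. The two notions differ, and the first example separating them was a conic bundle \cite{BCSS}. For a standard conic bundle $X \to S$ (see Definition \ref{def:standard}) one hopes to read both properties off the discriminant divisor $\Delta \subset S$.

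For rationality in dimension $3$ this has been achieved. Cavenaghi, Katzarkov, Pomerleano and Zhang \cite{CKPZ} recently proved Shokurov's conjecture that $X$ is not rational when $|2K_S+\Delta| \ne \emptyset$. Stable rationality is known to fail for very general members of many families. Hassett, Kresch and Tschinkel \cite{HKT1} treated threefolds. Ahmadinezhad and Okada \cite{AO} treated nonsingular conic bundles in split projective bundles over $S = \mbP^{n-1}$, including all those with $|3K_S+\Delta| \ne \emptyset$, and proposed the following general statement.

\begin{Conj}[{\cite[Conjecture 1.6]{AO}}] \label{conj:AO}
A standard conic bundle $X \to S$ of dimension $n \ge 3$ with $|2K_S+\Delta| \ne \emptyset$ is not rational, and it is not stably rational provided that it is very general in its moduli.
\end{Conj}

The familiar stably rational threefolds are consistent with this. The construction of \cite{BCSS} yields special members of smooth families whose very general member is not stably rational \cite{HKT2}. The stably rational cubic threefolds of Tschinkel and Zhang \cite{TZ} are special in the same sense, by \cite{EGS}.

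We show that in higher dimensions stable rationality can hold on an entire moduli space. We work over $\mbC$ unless otherwise stated. By a \emph{deformation} of $X$ we mean a fibre of a smooth projective family over an irreducible variety which has $X$ as one of its fibres. Our main theorem is as follows.

\begin{Thm} \label{thm:main}
For every $n \ge 4$ there is an $n$-dimensional standard conic bundle $X \to S$ with the following properties.
\begin{itemize}
\item[\rm (1)] $X$ and all its small deformations are standard conic bundles with $|2K_S+\Delta| \ne \emptyset$.
\item[\rm (2)] For every deformation $X'$ of $X$, the variety $X' \times \mbP^3$ is rational.
\item[\rm (3)] $X$ is not rational.
\end{itemize}
\end{Thm}

\begin{Cor} \label{cor:false}
The second assertion of Conjecture \ref{conj:AO} is false in every dimension $n \ge 4$. In each of these dimensions there are standard conic bundles which are very general in their moduli and are stably rational but not rational.
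\end{Cor}

One might try to save the conjecture by asking for more positivity. Bigness of $2K_S+\Delta$ is not enough, and neither is replacing the coefficient $2$ by $5/2$.

\begin{Thm} \label{thm:big}
For every $n \ge 4$ there is an $n$-dimensional standard conic bundle $X \to S$ with the following properties.
\begin{itemize}
\item[\rm (1)] $X$ and all its small deformations are standard conic bundles for which $2K_S+\Delta$ is big, $|2K_S+\Delta| \ne \emptyset$ and $|5K_S+2\Delta| \ne \emptyset$.
\item[\rm (2)] Every deformation of $X$ is stably rational.
\end{itemize}
\end{Thm}

The examples are explicit and, like those in \cite{AO}, they lie in split projective bundles. Take an isogeny of odd degree $p \ge 3$ onto an elliptic curve $v^2 = f(t)$, and let $t = \phi(x)$ be the induced map on Weierstrass coordinates. The varieties of Theorem \ref{thm:big} are models of
\begin{equation} \label{eq:main}
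y^2 - f(t) z^2 = \bigl(t-\phi(x)\bigr)\bigl(h_0(u)x - h_1(u)\bigr),
\end{equation}
where $h_0,h_1$ are forms of even degree on $\mbP^{n-3}$. Those of Theorem \ref{thm:main} are divisors in such models with $p=3$. Fixing $u$ gives the following threefolds.

\begin{Cor} \label{cor:three}
For odd $p \ge 5$ and general $\sigma \in \mbC$, the threefold
\[
V_\sigma \colon \quad y^2 - f(t)z^2 = (t-\phi(x))(x-\sigma)
\]
is stably rational but not rational. It has a standard model for which $2K_S+\Delta$ is nef and big.
\end{Cor}

Our control of deformations does not extend to these threefolds, and we leave the second assertion of Conjecture \ref{conj:AO} open for $n=3$. Nothing here contradicts its first assertion. The number $5/2$ comes from conic bundle surfaces with five singular fibres. The result on torsors that we use fails for six or more fibres \cite{STZ}, so the following is beyond our method.

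\begin{Ques}
Is there a stably rational standard conic bundle with $|3K_S+\Delta| \ne \emptyset$?
\end{Ques}

\paragraph*{The argument of stable rationality.}
Our discriminants have simple normal crossings. A first order smoothing of such a divisor along its double locus $\Gamma$ is a section of $\mcO_\Gamma(\Delta)$, as in Friedman \cite{Fr}. For $n \ge 4$ the locus $\Gamma$ has positive dimension, and we arrange that this sheaf has no sections. Every component of $\Delta$ then survives in every small deformation, and this forces the deformed variety to have an equation of the same special kind. This is done in Section \ref{sec:diag}.

Stable rationality is proved in Section \ref{sec:stable}. For Theorem \ref{thm:main} it follows from \cite{BCSS}, so the disproof of the conjecture does not depend on recent preprints. For Theorem \ref{thm:big} we use the isogeny to compare two cubic surfaces. This combines the torsors of Colliot-Th\'el\`ene and Sansuc \cite{CS2}, their rationality in degree $4$ \cite{TZ}, and a theorem of Colliot-Th\'el\`ene and Coray \cite{CC}. Non-rationality is deduced from \cite{CKPZ} by specialisation of birational types \cite{KT,NO}.

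\section{Diagonal conic bundles} \label{sec:diag}

\subsection{Standard models}

\begin{Def} \label{def:standard}
A \emph{standard conic bundle} is a flat morphism $\pi \colon X \to S$ of nonsingular projective varieties whose fibres are plane conics and which has relative Picard number $1$. Its \emph{discriminant} $\Delta \subset S$ is the divisor over which the fibres are singular.
\end{Def}

Over the nonsingular locus of $\Delta$ the fibres are pairs of distinct lines, which define an \'etale double cover. On each component of $\Delta$ this cover represents the residue of the class of the generic fibre in $\Br \mbC(S)$; see \cite{AM}.

\begin{Def} \label{def:adm}
Let $S$ be a nonsingular projective rational variety and $a,b \in \mbC(S)^*$. The \emph{parity} of a prime divisor $D$ is $(\operatorname{ord}_D a, \operatorname{ord}_D b) \in (\mbZ/2)^2$. Let $\Delta(a,b)$ be the sum of the prime divisors of non-zero parity. We call $(a,b)$ \emph{admissible} if
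\begin{itemize}
\item[\rm (1)] $\Delta(a,b)$ has simple normal crossings and no triple points,
\item[\rm (2)] distinct components of the same parity are disjoint, and
\item[\rm (3)] every component meets another component.
\end{itemize}
\end{Def}

Since $\Pic S$ is torsion free, the parities determine $a$ and $b$ up to squares.

\begin{Lem} \label{lem:model}
If $(a,b)$ satisfies {\rm (1)} and {\rm (2)}, then there is a flat family of conics $X(a,b) \to S$ with nonsingular projective total space, discriminant $\Delta(a,b)$ and generic fibre $y^2-az^2 = bw^2$. If $(a,b)$ is admissible, then it is a standard conic bundle.
\end{Lem}

\begin{proof}
Let $\Delta_{ij}$ be the sum of the components of parity $(i,j)$, and let $s_{ij}$ be the section of $\mcO_S(\Delta_{ij})$ defining it. Modulo $2$, the divisors of $a$ and $b$ are $\Delta_{10}+\Delta_{11}$ and $\Delta_{01}+\Delta_{11}$. So the three $\Delta_{ij}$ have the same class in $\Pic S/2$, and
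\begin{equation} \label{eq:diag}
s_{11}y^2 - s_{10}z^2 = s_{01}w^2
\end{equation}
defines a hypersurface $X(a,b)$ in the projectivisation of a sum of three invertible sheaves. It has the stated generic fibre and discriminant. Analytically locally on $S$ the quadratic form is one of
\[
y^2+z^2+w^2, \qquad y^2+z^2+v_1w^2, \qquad y^2+v_1z^2+v_2w^2,
\]
where $v_1,v_2$ are part of a coordinate system. Hence $X(a,b)$ is nonsingular and flat over $S$.

In the last chart the double cover of $(v_1=0)$ is branched along $(v_2=0)$. Thus (3) implies that the double cover of every component is irreducible. The preimage of every prime divisor on $S$ is then irreducible, so the relative Picard number is $1$.
\end{proof}

\subsection{Deformations}

In this subsection $\mcB$ is a ball in some $\mbC^N$ centred at $0$, which we shrink freely. The fibre of a family over $\eps \in \mcB$ carries the subscript $\eps$.

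\begin{Lem} \label{lem:freeze}
Let $\mcS \to \mcB$ be a smooth proper family and $\mcD \subset \mcS$ a relative effective divisor. Suppose that $\Delta = \mcD_0$ has simple normal crossings and no triple points, and that its double locus $\Gamma$ satisfies
\begin{equation} \label{eq:van}
H^0(\Gamma,\mcO_\Gamma(\Delta)) = 0.
\end{equation}
Then $\mcD$ has simple normal crossings relative to $\mcB$, with one component for each component of $\Delta$.
\end{Lem}

\begin{proof}
Let $\mfm$ be the maximal ideal of $\mcO_{\mcB,0}$ and $\delta$ the section of $\mcO_{\mcS}(\mcD)$ defining $\mcD$. By the Morse lemma with parameters, near each point of $\Gamma$ there are relative coordinates in which
\[
\delta = v_1v_2 + \lambda(v_3,v_4,\dots,\eps), \qquad \lambda \equiv 0 \bmod \mfm.
\]
The relative singular subspace of $\mcD$ is $(v_1=v_2=\lambda=0)$.

Suppose that $\lambda \equiv 0 \bmod \mfm^k$ in every such chart, where $k \ge 1$. Modulo $\mfm^k$ the relative singular subspace is then smooth over the base. Lift it locally to a subspace of $\mcS$ which is smooth over the base modulo $\mfm^{k+1}$. The restriction of $\delta$ to the lift is a local section of $\mcO_\Gamma(\Delta) \otimes \mfm^k/\mfm^{k+1}$. Any lift has the form $v_1=\eta_1$, $v_2=\eta_2$ with $\eta_i \equiv 0 \bmod \mfm^k$, so this section is the class of $\lambda$, whatever lift is chosen. These local sections therefore glue, and they vanish by \eqref{eq:van}. Thus $\lambda \equiv 0 \bmod \mfm^{k+1}$.

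By induction $\lambda = 0$, so $\mcD$ has relative normal crossings. Its normalisation is smooth and proper over $\mcB$, with one connected component for each component of $\Delta$. Each of these embeds in $\mcS$, because its central fibre does.
\end{proof}

We use the following theorem of Horikawa \cite[Theorem 8.2]{Ho}. Let $\mu \colon M \to M'$ be a morphism of compact complex manifolds with $\mu_*\mcO_M = \mcO_{M'}$ and $R^1\mu_*\mcO_M = 0$. Then every small deformation of $M$ maps to a deformation of $M'$ by a morphism extending $\mu$.

\begin{Prop} \label{prop:deform}
Let $(a,b)$ be admissible on $S$, and suppose that $\Delta = \Delta(a,b)$ satisfies \eqref{eq:van}. Let $\mcX \to \mcB$ be a smooth proper family with central fibre $X(a,b)$. Then there is a smooth proper family $\mcS \to \mcB$ with a relative simple normal crossing divisor $\mcD$, having central fibre $(S,\Delta)$, such that the following hold.
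\begin{itemize}
\item[\rm (1)] Each $X_\eps$ is a standard conic bundle over $S_\eps$ with discriminant $\mcD_\eps$.
\item[\rm (2)] Its generic fibre is $y^2-a_\eps z^2 = b_\eps w^2$, where $\Delta(a_\eps,b_\eps) = \mcD_\eps$ and each component has the same parity as on the central fibre.
\item[\rm (3)] A birational morphism from $S$ to a product $P$ of projective spaces extends to a morphism $\mcS \to P$ which is birational on each fibre.
\end{itemize}
\end{Prop}

\begin{proof}
Horikawa's theorem gives $\mcX \to \mcS$ extending $X(a,b) \to S$. It also gives (3), because $P$ is rigid and the degree of $S_\eps \to P$ is constant.

The structure sheaves of $S$ and $X(a,b)$ have no higher cohomology. Hence invertible sheaves extend uniquely to $\mcS$ and $\mcX$, and all fibres are projective. Moreover $\Br S_\eps$ is the torsion subgroup of $H^3(S_\eps,\mbZ) \cong H^3(S,\mbZ)$, which is zero since $S$ is rational.

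The morphism $\mcX \to \mcS$ is equidimensional, hence flat. On its fibres over $S$ the dual of the relative canonical sheaf is very ample of degree $2$, with $h^0=3$ and $h^1=0$. The same holds on nearby fibres, so $\mcX \to \mcS$ is a family of conics. Let $\mcD$ be its discriminant. It has relative simple normal crossings by Lemma \ref{lem:freeze}.

Give each component of $\mcD$ the parity of its central fibre. As $\Pic \mcS = \Pic S$, equation \eqref{eq:diag} defines a second family of conics $\mcX' \to \mcS$, with the same discriminant and the same central fibre. The complement $\mcD^\circ$ of the double locus in $\mcD$ is a topologically trivial fibration over $\mcB$. The \'etale double covers of $\mcD^\circ$ defined by $\mcX$ and $\mcX'$ agree on the central fibre, and therefore on all fibres. In particular they are connected over each component, which proves (1).

The generic conics of $X_\eps$ and $X'_\eps$ now have the same residues along all divisors of $S_\eps$. Since $\Br S_\eps = 0$, they have the same Brauer class, so they are isomorphic. This proves (2).
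\end{proof}

\subsection{Two families}

\begin{Def} \label{def:lattes}
Let $p \ge 3$ be odd. We call $\phi \in \mbC(x)$ of degree $p$ a \emph{Latt\`es map} if there are distinct points $e_1,e_2,e_3,e_4 = \infty$ such that each $\phi^{-1}(e_j)$ consists of one simple point $e'_j$ and $(p-1)/2$ double points, and $e'_4 = \infty$. We then set
\[
f(t) = \prod_{j=1}^3 (t-e_j), \qquad g(x) = \prod_{j=1}^3 (x-e'_j).
\]
\end{Def}

For such a map there are polynomials $A,B,B_j$, with $A$ monic of degree $p$ and $\deg B = (p-1)/2$, such that
\begin{equation} \label{eq:lattes}
\phi = \frac{A}{B^2}, \qquad \phi - e_j = (x-e'_j)\frac{B_j^2}{B^2} \quad (j=1,2,3).
\end{equation}
Thus $f(\phi(x))/g(x)$ is a square, and $\phi$ lifts to an isogeny of degree $p$ from $E' \colon v^2=g(x)$ to $E \colon v^2 = f(t)$. Conversely, an isogeny of odd degree is \'etale and bijective on $2$-torsion, so it induces a Latt\`es map. Hence such maps exist for every odd $p$. Unlike in dynamics, we do not require $E' \cong E$.

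Fix $\phi$. In $\mbP^1_t \times \mbP^1_x$ consider the lines $F_j^0 = (t=e_j)$, $1 \le j \le 4$, and the graph $C^0 = (t=\phi(x))$. The graph meets $F_j^0$ transversally at $(e_j,e'_j)$ and is simply tangent to it at $(p-1)/2$ further points. Blow up each point of tangency, and then the point above it where the two curves still meet. Let $S_0$ be the resulting surface. We keep the notation $F_j^0, C^0$ for the proper transforms, and write $G_k^0$ for the proper transforms of the first exceptional curves. The curves $F_j^0$ and $G_k^0$ are pairwise disjoint, and
\[
(F_j^0)^2 = 1-p, \qquad (G_k^0)^2 = -2, \qquad C^0 \cdot F_j^0 = 1, \qquad C^0 \cdot G_k^0 = 0.
\]

Let $m \ge 1$, let $d \ge 2$ be even, and let $h_0,h_1$ be general forms of degree $d$ in $u_0,\dots,u_m$. In $S_0 \times \mbP^m$ set $C^1 = C^0 \times \mbP^m$ and $\Sigma^1 = (h_0x=h_1)$. By the Bertini theorem, $\Sigma^1$ is irreducible, and together with $C^1$, the $F_j^0 \times \mbP^m$ and the $G_k^0 \times \mbP^m$ it forms a simple normal crossing divisor. Let
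\[
S \to S_0 \times \mbP^m
\]
be the blowup along $C^1 \cap \Sigma^1$. Denote the proper transforms of these divisors by $\Sigma, C, F_j, G_k$, and set $G = \sum G_k$. We write $\mcO(i,j,k)$ for the pullback of the sheaf of tri-degree $(i,j,k)$ under the birational morphism
\[
S \to P = \mbP^1_t \times \mbP^1_x \times \mbP^m.
\]
Finally we set
\[
a = f(t), \qquad b = (t-\phi(x))(h_0x-h_1)/u_0^d.
\]

\begin{Def} \label{def:types}
We say that $X(a,b) \to S$ is of \emph{type} I. It has dimension $m+3$.

Suppose that $p=3$, $d=2$ and $m \ge 2$. Let $S^\flat = (q_0(u)t = q_1(u)) \subset S$ be a general member of $|\mcO(1,0,m+1)|$. We say that the restriction $X^\flat \to S^\flat$ of $X(a,b)$ is of \emph{type} II. It has dimension $m+2$, and the projection $S^\flat \to \mbP^1_x \times \mbP^m$ is birational.
\end{Def}

The next lemma justifies the definition.

\begin{Lem} \label{lem:neg}
The pair $(a,b)$ is admissible on $S$ and on $S^\flat$. In both cases the discriminant is given by
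\[
\Delta = F_1+F_2+F_3+F_4+G+C+\Sigma,
\]
and it satisfies \eqref{eq:van}.
\end{Lem}

\begin{proof}
On $P$, the function $b$ has even order along $(x=\infty)$, $(B=0)$ and $(u_0=0)$. So the divisors of non-zero parity on $P$ are $F_1,F_2,F_3$ of parity $(1,0)$, $F_4$ of parity $(1,1)$, and $C,\Sigma$ of parity $(0,1)$. If $G_k$ lies over $F_j$, its parity is the sum of those of $F_j$ and $C$. The second exceptional divisor over a tangency and the exceptional divisor over $C^1 \cap \Sigma^1$ have parity zero. This gives the formula for $\Delta$.

The $F_j$ and $G_k$ are pairwise disjoint, and their parities have first entry $1$. Also $C \cap \Sigma = \emptyset$. So conditions (1) and (2) of Definition \ref{def:adm} hold on $S$. By the Bertini theorem they hold on $S^\flat$, and each component of $\Delta$ has irreducible intersection with $S^\flat$.

Put $Z_j = \mbP^m$ for type I. For type II let $Z_j \subset \mbP^m$ be the member of the pencil $q_0t=q_1$ with $t=e_j$. In both cases $Z_j$ is nonsingular and irreducible of positive dimension. The double locus is the disjoint union of the three kinds of loci below. They are non-empty, which gives (3). Along each of them $\mcO(\Delta)$ is the product of the normal bundles of the two components. Note that $C \cong C^1$ has normal bundle $\mcO(C^1-\Sigma^1)$, and $\Sigma \cong \Sigma^1$ has normal bundle $\mcO(\Sigma^1-C^1)$.

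The locus $F_j \cap C$ is isomorphic to $Z_j$. On it the normal bundles of $F_j$ and $C$ are $\mcO_{Z_j}$ and $\mcO_{Z_j}(-d)$. Their product has no sections.

The locus $F_j \cap \Sigma$ is isomorphic to $(h_0x=h_1) \subset \mbP^1_x \times Z_j$. It is irreducible, being the graph of the rational function $h_1/h_0$ on $Z_j$. On it the normal bundles of $F_j$ and $\Sigma$ have bi-degrees $(1-p,0)$ and $(0,d)$. A general complete intersection curve $\gamma \subset Z_j$ misses $(h_0=h_1=0)$, and its lift has $\Delta$-degree
\[
(1-p)d \deg\gamma + d\deg\gamma < 0.
\]
These lifts cover a dense subset, so there are no sections.

Finally let $G_k^0$ lie over the point $(e_j,x_k)$. Then $G_k \cap \Sigma$ is the product of $G_k^0$ with the divisor $(h_0x_k=h_1) \subset Z_j$. It is covered by copies of $G_k^0$, which have $\Delta$-degree $-2$. Again there are no sections.
\end{proof}

Proposition \ref{prop:deform} therefore applies to both types, and we use its notation in the rest of this section.

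\begin{Lem} \label{lem:adjoint}
Every small deformation of a conic bundle of type {\rm II} satisfies $|2K_S+\Delta| \ne \emptyset$. For type {\rm I} with $p \ge 5$ and $2d \ge 5(m+1)$, every small deformation satisfies $|2K_S+\Delta| \ne \emptyset$ and $|5K_S+2\Delta| \ne \emptyset$, and $2K_S+\Delta$ is big.
\end{Lem}

\begin{proof}
The image of $\Delta - G$ in $P$ has tri-degree $(5,p+1,d)$. Each centre that we blew up has codimension $2$, and the proper transform of this divisor has multiplicity $2$ along it. Hence $\Delta - G \sim \mcO(5,p+1,d) - 2K_{S/P}$, and so
\begin{align*}
2K_S+\Delta &\sim \mcO(1,\,p-3,\,d-2m-2) + G, \\
5K_S+2\Delta &\sim \mcO(0,\,2p-8,\,2d-5m-5) + K_{S/P} + 2G.
\end{align*}
The same relations hold on $S_\eps$. There $G_\eps$ is effective, and so is the relative canonical divisor of the birational morphism $S_\eps \to P$. This proves the assertion for type I.

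For type II, adjunction gives $2K_{S^\flat}+\Delta \sim \mcO(3,0,2)+G$. The sheaf $\mcO_S(2,0,1-m)$ has no cohomology, so $\mcO(3,0,2)$ has the same cohomology on $S^\flat$ as on $P$. It has sections and its $H^1$ vanishes, so the sections extend to nearby fibres. The divisor $G$ extends as well.
\end{proof}

We can now write down equations for the deformations.

\begin{Prop} \label{prop:typeI}
Every small deformation of a conic bundle of type {\rm I} is birational to a variety \eqref{eq:main}, for some Latt\`es map of degree $p$ and some linearly independent forms $h_0,h_1$ of degree $d$.
\end{Prop}

\begin{proof}
Under the birational morphism $S_\eps \to P$, the push-forward of a component of $\mcD_\eps$ is zero or prime, and its tri-degree does not depend on $\eps$. So the $G_{k,\eps}$ are contracted, and the $F_{j,\eps}$ map onto four distinct divisors $(t=e_{j,\eps})$. The divisor $C_\eps$ maps onto $(t=\phi_\eps(x))$ for some $\phi_\eps$ of degree $p$, and $\Sigma_\eps$ maps onto a prime divisor of tri-degree $(0,1,d)$. Choose $t$ so that $e_{4,\eps} = \infty$. Then we may take $a_\eps = f_\eps(t) = \prod_{j \le 3}(t-e_{j,\eps})$.

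The restriction of $a_\eps$ to $C_\eps$ has odd order exactly along the four prime divisors $C_\eps \cap F_{j,\eps}$. Since $C_\eps \to \mbP^1_x \times \mbP^m$ is a birational morphism, $f_\eps(\phi_\eps(x))$ has odd order at no more than four points of $\mbP^1_x$. As $p$ is odd, each of the four fibres $\phi_\eps^{-1}(e_{j,\eps})$ therefore has exactly one point of odd multiplicity.

Such a fibre contributes at least $(p-1)/2$ to the ramification divisor, with equality only if it consists of one simple point and $(p-1)/2$ double points. The ramification divisor has degree $2p-2$, so equality holds for all four fibres. After a change of the coordinate $x$, the map $\phi_\eps$ is thus a Latt\`es map. Comparing parities on $P$, we see that $b_\eps$ has the required form up to a square.
\end{proof}

\begin{Prop} \label{prop:typeII}
Every small deformation of a conic bundle of type {\rm II} has the same function field as a surface
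\[
y^2 - \delta z^2 = Q(x)
\]
over $\mbC(\mbP^m)$, where $Q$ is a monic irreducible cubic whose discriminant $\delta$ is not a square.
\end{Prop}

\begin{proof}
We push forward under the birational morphism $S^\flat_\eps \to \mbP^1_x \times \mbP^m$. As on the central fibre, the $G_{k,\eps}$ are contracted and the $F_{j,\eps}$ map onto distinct prime divisors $(\gamma_j(u)=0)$ with $\deg \gamma_j = m+1$. The divisors $C_\eps$ and $\Sigma_\eps$ map onto prime divisors $(\Phi=0)$ and $(\Lambda=0)$ of bi-degrees $(3,m+1)$ and $(1,2)$. Up to squares, after dehomogenising,
\[
a_\eps = \gamma_1\gamma_2\gamma_3\gamma_4, \qquad b_\eps = \gamma_4\Phi\Lambda.
\]

The discriminant $\delta$ of the binary cubic $\Phi$ is a non-zero form of degree $4(m+1)$ in $u$. We claim that every $\gamma_j$ divides it. Consider the sum of the prime divisors on $C_\eps$ along which $a_\eps$ has odd order. It equals $\sum_i C_\eps \cap F_{i,\eps}$. The push-forward of $C_\eps \cap F_{i,\eps}$ to $\mbP^m$ is supported on $(\gamma_i=0)$, and has degree $m+1$ because this holds for $\eps=0$. So the push-forward of the sum contains $(\gamma_j=0)$ with multiplicity one.

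If $\gamma_j$ did not divide $\delta$, then $(\Phi=0) \to \mbP^m$ would be finite \'etale of degree $3$ over the generic point of $(\gamma_j=0)$. The function $a_\eps$ would have odd order along every divisor above it, and the multiplicity would be $3$. This proves the claim.

Comparing degrees, $\delta$ is a constant multiple of $\gamma_1\gamma_2\gamma_3\gamma_4$, so it is not a square. Over $\mbC(\mbP^m)$ we move the root of $\Lambda$ to infinity. Then $b_\eps$ becomes an irreducible cubic polynomial, up to a square, and we make it monic by rescaling $x,y,z$. These changes multiply its discriminant by a square.
\end{proof}

\begin{Rem}
Lemma \ref{lem:freeze} concerns only the pair $(S,\Delta)$. So the same equations describe the conic bundles obtained by deforming $S$, $\Delta$ and its double cover. Our counterexamples therefore do not depend on whether ``moduli'' refers to $X$ or to these data. For $n=3$, condition \eqref{eq:van} fails whenever $\Gamma \ne \emptyset$.
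\end{Rem}

\section{Stable rationality} \label{sec:stable}

We rely on three known results on surfaces over a field $k$ of characteristic $0$.

\begin{Thm} \label{thm:known}
\leavevmode
\begin{itemize}
\item[\rm (1)] {\rm \cite[Th\'eor\`eme 1]{BCSS}} Let $Q \in k[x]$ be a monic irreducible cubic whose discriminant $\delta$ is not a square. Then the product of the surface $y^2-\delta z^2=Q(x)$ with $\mbP^3$ is $k$-rational.
\item[\rm (2)] {\rm \cite[Theorem 1.1]{TZ}} A universal torsor over a nonsingular quartic del Pezzo surface is $k$-rational if it has a $k$-point.
\item[\rm (3)] {\rm \cite[Th\'eor\`eme B]{CC}} On a relatively minimal conic bundle over $\mbP^1_k$ with $r$ singular geometric fibres, every $0$-cycle of degree at least $\max(0,\lfloor r/2 \rfloor-1)$ is rationally equivalent to an effective one.
\end{itemize}
\end{Thm}

Part (1) suffices for type II. The next two subsections deal with type I.

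\subsection{Torsors} \label{sec:torsors}

Let $Y$ be a nonsingular projective geometrically rational surface over $k$, and $T$ a $k$-torus with character lattice $\widehat T$. A $T$-torsor $\mcT$ over $Y$ has a \emph{type}, which is a Galois equivariant homomorphism $\widehat T \to \Pic \overline Y$. It is \emph{universal} if $\widehat T = \Pic\overline Y$ and its type is the identity. Given $\msp \in Y(k)$, there is, up to isomorphism, exactly one torsor of each type whose fibre at $\msp$ is trivial \cite[Theorem 1.5.1]{CS2}. Taking fibres at closed points, followed by corestriction, gives a homomorphism
\[
\CH_0(Y) \to H^1(k,T), \qquad \zeta \mapsto \mcT(\zeta);
\]
see \cite[Proposition 12]{CS1}.

Now let $k \supset \mbC$, let $f$ be as in Definition \ref{def:lattes}, and let $\beta \in k^*$ and $\lambda \in k$ with $f(\lambda) \ne 0$. Let $Y = Y(f,\beta,\lambda) \subset \mbP^3_k$ be the cubic surface
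\[
t_1y^2 - \prod_{j=1}^3 (t_0-e_jt_1) = \beta(t_0-\lambda t_1)w^2.
\]
It is nonsingular by the Jacobian criterion, and it contains the line $(t_0=t_1=0)$. The function $t = t_0/t_1$ makes it a conic bundle over $\mbP^1_k$ with generic fibre
\[
y^2-f(t)z^2 = \beta(t-\lambda)w^2.
\]
There are five singular fibres. They lie over the zeros of the linear forms $l_j$ below, and their components are defined over $L_j = k(\sqrt{a_j})$:
\[
\begin{array}{c|ccc}
 & j=1,2,3 & j=4 & j=5 \\ \hline
l_j & t_0-e_jt_1 & t_1 & t_0-\lambda t_1 \\
a_j & \beta(\lambda-e_j) & \beta & f(\lambda)
\end{array}
\]
We assume that no $a_j$ is a square, so that the conic bundle is relatively minimal.

Following \cite[\S 2.6]{CS2}, define a torus $T$ by the exact sequence
\[
1 \to T \to \mbG_m \times \prod_{j=1}^5 R_{L_j/k}\mbG_m \to \mbG_m^5 \to 1,
\]
where $(\mu,w_1,\dots,w_5)$ is sent to $(N(w_j)/\mu)_j$. For a field $K \supset k$, Hilbert's Theorem 90 gives
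\begin{equation} \label{eq:H1}
H^1(K,T) = \Bigl(\prod_{j=1}^5 K^*/N(L_j \otimes_k K)^*\Bigr)\Big/K^*,
\end{equation}
with $K^*$ acting diagonally. In particular this group is killed by $2$.

Let $D_j \subset Y_{L_j}$ be a component of the $j$-th singular fibre. The pullback $\mcO(1)$ of $\mcO_{\mbP^1}(1)$ and the sheaves $\mcO(D_j)$ form a torsor under the middle group of the sequence. The forms $l_j$ identify the norm of $\mcO(D_j)$ with $\mcO(1)$, and so reduce it to a $T$-torsor $\mcT \to Y$. In terms of \eqref{eq:H1}, the class of $\mcT$ at the generic point of $Y$ is
\begin{equation} \label{eq:xi}
\xi = (t-e_1,\ t-e_2,\ t-e_3,\ 1,\ t-\lambda).
\end{equation}
Its type identifies $\widehat T$ with the subgroup of $\Pic\overline Y$ generated by the components of fibres. The quotient by this subgroup is $\mbZ$, via the degree on a fibre.

\begin{Lem} \label{lem:twist}
For every field $K \supset k$ and every $\msp \in Y(K)$, the torsor over $Y_K$ with class $[\mcT]-\mcT(\msp)$ is stably $K$-rational.
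\end{Lem}

\begin{proof}
Let $\mcU$ be the universal torsor over $Y_K$ which is trivial at $\msp$. Its structure group surjects onto $T$ with kernel $\mbG_m$. The quotient $\mcU/\mbG_m$ has the same type as $\mcT$ and is trivial at $\msp$, so it is the torsor in question. By Hilbert's Theorem 90 it is stably birational to $\mcU$.

Contract the line $(t_0=t_1=0)$ to obtain a quartic del Pezzo surface $Y_4$. Let $\mcU_4$ be its universal torsor which is trivial at the image of $\msp$. Since $\Pic\overline Y = \Pic\overline Y_4 \oplus \mbZ$, the variety $\mcU$ is a $\mbG_m$-torsor over the pullback of $\mcU_4$. It is therefore $K$-rational by Theorem \ref{thm:known}(2).
\end{proof}

\subsection{Isogenies}

We fix a Latt\`es map $\phi$ and use the notation of Definition \ref{def:lattes}.

\begin{Lem} \label{lem:norm}
Let $s,x$ be independent variables. The function
\[
\rho(s,x) = \frac{\phi(s)-\phi(x)}{s-x} \in \mbC(s,x)
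\]
is a norm from $\mbC(s,x)(\sqrt{g(x)})$, and also from $\mbC(s,x)(\sqrt{g(s)})$.
\end{Lem}

\begin{proof}
Let $\msq = (x,\sqrt{g(x)})$ be the generic point of $E'$, and let $H$ be the kernel of $E' \to E$. For $\tau \in H$ let $x_\tau$ be the first coordinate of $\msq+\tau$. The $x_\tau$ are $p$ distinct roots of the monic polynomial $A(s)-\phi(x)B(s)^2$, and $x_0 = x$. Hence
\[
B(s)^2\rho(s,x) = \prod_{\tau \in H \setminus \{0\}} (s-x_\tau).
\]
Conjugation over $\mbC(s,x)$ sends $\msq$ to $-\msq$, and thus $x_\tau$ to $x_{-\tau}$. As $H$ has odd order, the factors fall into conjugate pairs, so $\rho$ is a norm. The second assertion follows because $\rho$ is symmetric in $s$ and $x$.
\end{proof}

\begin{Prop} \label{prop:isog}
Let $k \supset \mbC$ be a field, $x \in k \setminus \mbC$ and $\beta \in k^*$. Suppose that none of $\beta$, $g(x)$ and $\beta(x-e'_j)$, $j=1,2,3$, is a square in $k$. Then
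\[
Y = Y(f,\beta,\phi(x)) \quad\text{and}\quad Y' = Y(g,\beta,x)
\]
are stably birational over $k$.
\end{Prop}

\begin{proof}
By \eqref{eq:lattes}, the two surfaces have the same fields $L_1,\dots,L_5$, and hence the same torus $T$. Let $\mcT \to Y$ and $\mcT' \to Y'$ be the torsors of Section \ref{sec:torsors}, with generic classes $\xi$ and $\xi'$. We write $t$ and $s$ for the coordinates on the bases of $Y$ and $Y'$.

By \eqref{eq:lattes} and the second assertion of Lemma \ref{lem:norm}, we have an equality of quaternion symbols
\[
\bigl(f(\phi(s)),\ \beta(\phi(s)-\phi(x))\bigr) = \bigl(g(s),\ \beta(s-x)\bigr) \quad \text{in } \Br k(s).
\]
So $Y'$ is birational to the base change of $Y$ by $t=\phi(s)$. This gives a rational map $\psi \colon Y' \ratmap Y$ of degree $p$.

We have $\psi^*\xi = \xi'$. Indeed, the first three entries of \eqref{eq:xi} agree up to squares by \eqref{eq:lattes}, and the fourth is $1$. The last entries differ by $\rho(s,x)$, which is a norm from $L_5(s)$ by the first assertion of Lemma \ref{lem:norm}. Thus $\psi$ is a $k(Y')$-point of $Y$ at which $\mcT$ has class $\xi'$.

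We claim that, conversely, $Y'$ has a point over $K = k(Y)$ at which $\mcT'$ has class $\xi$. The generic point of $Y'$ defines a closed point $\msq$ of $Y'_K$ of degree $p$, with residue field $k(Y')$. We have
\[
\mcT'(\msq) = \operatorname{cores}(\xi') = \operatorname{cores}(\psi^*\xi) = p\,\xi.
\]
Let $\mathsf{o}$ be a $k$-point on the line in $Y'$. The cycle $\msq-(p-1)\mathsf{o}$ has degree $1$. As $k$ is algebraically closed in $K$, the conic bundle $Y'_K$ is relatively minimal. By Theorem \ref{thm:known}(3) with $r=5$, this cycle is rationally equivalent to a point $\msp \in Y'(K)$. Since $p$ is odd and $H^1(K,T)$ is killed by $2$,
\[
\mcT'(\msp) = p\,\xi - (p-1)\mcT'(\mathsf{o}) = \xi.
\]
This proves the claim.

Let $W$ be the $T$-torsor over $Y \times Y'$ with class $[\mcT]-[\mcT']$. The generic fibre of $W \to Y'$ is the torsor with class $[\mcT]-\mcT(\psi)$. Up to inverting the action of $T$, the generic fibre of $W \to Y$ is the torsor with class $[\mcT']-\mcT'(\msp)$. Both are stably rational by Lemma \ref{lem:twist}. Hence $W$ is stably birational to both $Y$ and $Y'$.
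\end{proof}

\begin{Thm} \label{thm:stable}
Let $k_0 \supset \mbC$ be a field, $c \in k_0^*$ and $\sigma \in k_0 \setminus \{e'_1,e'_2,e'_3\}$. Then the threefold
\[
y^2-f(t)z^2 = c\,(t-\phi(x))(x-\sigma)
\]
is stably rational over $k_0$.
\end{Thm}

\begin{proof}
Proposition \ref{prop:isog} applies with $k = k_0(x)$ and $\beta = c(x-\sigma)$. It shows that the threefold is stably birational to
\[
y^2-g(s)z^2 = c\,(s-x)(x-\sigma).
\]
Over $k_0(s)$ this is a nonsingular quadric surface in $x,y,z$, with the rational point $(\sigma,0,0)$. It is therefore rational.
\end{proof}

\subsection{Non-rationality}

\begin{Lem} \label{lem:three}
Let $\phi$ be a Latt\`es map of degree $p \ge 3$, and let $\sigma \in \mbC$ satisfy $\phi(\sigma) \notin \{e_1,\dots,e_4\}$. Then the threefold $V_\sigma$ of Corollary \ref{cor:three} has a standard model over a blowup of $\mbP^1_t \times \mbP^1_x$ on which $2K_S+\Delta$ is the pullback of $\mcO(1,p-3)$. Moreover $V_\sigma$ is not rational.
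\end{Lem}

\begin{proof}
Let $\Sigma^0 = (x=\sigma) \subset S_0$, and blow up the point $C^0 \cap \Sigma^0$. The parities are as in Lemma \ref{lem:neg}. Conditions (1) and (2) of Definition \ref{def:adm} hold, and (3) fails only for the curves $G_k^0$.

In the model given by Lemma \ref{lem:model}, the double cover of $G_k^0 \cong \mbP^1$ is \'etale, hence split. So the preimage of $G_k^0$ consists of two ruled surfaces. Contracting one of them along its ruling, for each $k$, gives a standard conic bundle with discriminant $\sum F_j^0 + C^0 + \Sigma^0$.

This is the proper transform of a curve of bi-degree $(5,p+1)$, and every point that we blew up was a double point of it. The formula for $2K_S+\Delta$ follows. By \cite[Theorem 4.1]{CKPZ}, a standard conic bundle over a rational surface with $|2K_S+\Delta| \ne \emptyset$ is not rational.
\end{proof}

We recall a case of the specialisation theorem for birational types \cite{KT,NO}. Consider a regular proper flat scheme of relative dimension $n$ over $\mbC[[\eps]]$. Suppose that its special fibre is reduced and consists of two nonsingular components $X_1,X_2$ meeting transversally. If the geometric generic fibre is rational, then
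\begin{equation} \label{eq:vol}
[X_1]+[X_2]-[(X_1 \cap X_2) \times \mbP^1] = [\mbP^n]
\end{equation}
in the free abelian group on birational equivalence classes.

\begin{Prop} \label{prop:irr}
For every $m \ge 2$ there is a conic bundle of type {\rm II} of dimension $n=m+2$ which is not rational.
\end{Prop}

\begin{proof}
Let $X$ be of type I with $p=3$ and $d=2$. Take a general $\tau \in \mbC$ and a general hypersurface $Z \subset \mbP^m$ of degree $m+1$. Let $X_1 = (t=\tau) \subset X$, and let $X_2 \subset X$ be the preimage of $Z$. Then $X_1+X_2 \in |\mcO_X(1,0,m+1)|$. Consider the pencil spanned by $X_1+X_2$ and a general member $X_3$ of this system. By the Bertini theorem, $X_1+X_2+X_3$ has simple normal crossings. All but finitely many members of the pencil are of type II. If these were all rational, then so would be the geometric generic member.

Assume this, and view the pencil as a family over $\mbC[[\eps]]$ with special fibre $X_1+X_2$. Its singularities have local equation $v_1v_2 = \eps v_3$. Blowing up $X_1$ gives a small resolution to which \eqref{eq:vol} applies. It does not change the birational classes of the two components or of their intersection.

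Since $f(\tau)$ is a non-zero constant, the generic conics of $X_1$ and $X_1 \cap X_2$ are split. So $X_1$ is rational and $X_1 \cap X_2$ is birational to $Z \times \mbP^2$. By \eqref{eq:vol}, the variety $X_2$ is birational to $Z \times \mbP^3$.

The variety $Z$ has trivial canonical class, so it is not uniruled. The general fibre of $X_2 \to Z$ is a conic bundle over a rational surface, so it is rationally connected. Thus $X_2 \to Z$ and $Z \times \mbP^3 \to Z$ are both maximal rationally connected fibrations. It follows that the general fibre of $X_2 \to Z$ is rational. But the fibre over $u$ is birational to $V_\sigma$ with $\sigma = h_1(u)/h_0(u)$, and $\sigma$ is not constant on $Z$. This contradicts Lemma \ref{lem:three}.
\end{proof}

\subsection{Proofs of the theorems and corollaries}

In a smooth projective family, the locus of stably rational fibres and the locus of rational fibres are countable unions of Zariski closed subsets, by \cite{NS} and \cite{KT} respectively. If the base is irreducible and one of these loci contains a non-empty Euclidean open set, it is therefore the whole base. After resolving the singularities of the base, we see that it suffices to check these properties on small deformations over balls.

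\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $m = n-2$, and let $X$ be a non-rational conic bundle of type II given by Proposition \ref{prop:irr}. Then (3) holds. Assertion (1) follows from Proposition \ref{prop:deform} and Lemmas \ref{lem:neg} and \ref{lem:adjoint}.

By Proposition \ref{prop:typeII} and Theorem \ref{thm:known}(1), for every small deformation $X'$ the function field of $X' \times \mbP^3$ is purely transcendental over $\mbC(\mbP^m)$. So $X' \times \mbP^3$ is rational, and (2) follows.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:false}]
Let $X$ be as in Theorem \ref{thm:main}. Take any irreducible smooth projective family containing $X$, for instance one that covers an irreducible component of its deformation space. All fibres are stably rational. Since $X$ is not rational, a very general fibre is not rational. The fibres over a Euclidean neighbourhood of $X$ are standard conic bundles with $|2K_S+\Delta| \ne \emptyset$, and this neighbourhood contains very general points.
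\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:big}]
Let $X$ be of type I with $m=n-3$, $p \ge 5$ and $2d \ge 5(m+1)$. Assertion (1) follows from Proposition \ref{prop:deform} and Lemmas \ref{lem:neg} and \ref{lem:adjoint}. By Proposition \ref{prop:typeI}, every small deformation is birational to a variety \eqref{eq:main}. This is stably rational by Theorem \ref{thm:stable}, applied with $k_0 = \mbC(\mbP^m)$, $c = h_0/u_0^d$ and the non-constant function $\sigma = h_1/h_0$. This proves (2).
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:three}]
Combine Lemma \ref{lem:three} with Theorem \ref{thm:stable} for $k_0 = \mbC$.
\end{proof}

\end{document}
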